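\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\h}{H^{1/2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title[Strongly interacting multi-solitons]{A short construction of strongly interacting multi-solitons for generalized Benjamin-Ono equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lan and Wang showed that for $p>2$, $p\neq3$ and $n\geq2$, the equation
$$\partial_tu+\partial_x(-|D|u+|u|^{p-1}u)=0$$
has a solution converging to a sum of $n$ solitary waves centered at $t+\alpha_i\sqrt t+\beta_i\log t+\gamma_i$. Starting from the same local Cauchy theory, we give a short proof of this theorem. The ansatz is the plain sum of solitary waves. No correction profile is constructed, and the energy is not localized.
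\end{abstract}

\maketitle

\section{Introduction}
\subsection{Setting of the problem}
We study real solutions of
\begin{equation}\label{CP}
\partial_tu+\partial_x(-|D|u+f(u))=0,\qquad f(u)=|u|^{p-1}u,\quad p>2,
\end{equation}
where $|D|=\sqrt{-\partial_x^2}$. With $u^2$ in place of $f(u)$, this is the internal wave model of Benjamin \cite{B} and Ono \cite{O}. The mass and the energy are
$$M(u)=\frac12\int u^2,\qquad E(u)=\frac12\int u|D|u-\frac1{p+1}\int|u|^{p+1}.$$
The equation is $L^2$-subcritical for $p<3$ and $L^2$-supercritical for $p>3$. Its solitary waves are $\pm Q_c(x-ct)$, where $Q_c(y)=c^{\frac1{p-1}}Q(cy)$ and $Q$ is the even positive ground state of
$$|D|Q+Q=Q^p.$$

As in \cite{LW}, local well-posedness in $\h$ is taken as given throughout. We use it in the following form; see Remark \ref{RC} for its status.
\begin{itemize}
\item[(C1)] Each $u_0\in\h$ generates a unique maximal solution $u\in\mathcal C(I,\h)$. It conserves $M$ and $E$, depends continuously on $u_0$, and exists as long as its $\h$ norm stays bounded. If $u_0\in H^1$, then $u\in\mathcal C(I,H^1)$.
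\item[(C2)] If solutions $u_k$ are bounded in $\mathcal C([t_0,t_1],\h)$ and $u_k(t_0)\to u_0$ in $L^2$, then the solution with $u(t_0)=u_0$ exists on $[t_0,t_1]$, and $u_k(t)\rightharpoonup u(t)$ in $\h$.
\end{itemize}

\subsection{Main result}
\begin{theorem}[Existence]\label{MT}
Let $p\in(2,3)\cup(3,+\infty)$ and $n\geq2$. Set $\sigma_i=(-1)^{i-1}$ if $p<3$, and $\sigma_i=1$ if $p>3$. There are constants $\alpha_1>\dots>\alpha_n$, $\beta_i$, $\gamma_i$, depending only on $p$ and $n$, with the following property. For each $\delta\in(0,\frac14)$, there exist $t_0,C>0$ and a solution $u\in\mathcal C([t_0,+\infty),\h)$ of \eqref{CP} such that, for $t\geq t_0$,
\begin{equation}\label{main}
\Big\|u(t)-\sum_{i=1}^n\sigma_iQ\big(\cdot-t-\alpha_i\sqrt t-\beta_i\log t-\gamma_i\big)\Big\|_{\h}\leq Ct^{-\delta}.
\end{equation}
\end{theorem}

\begin{remark}
This is the main theorem of Lan and Wang \cite[Theorem 1.1]{LW}, with the rate given by their proof. Their uniqueness result for $n=2$, $p>3$ is a separate statement and is not treated here. Related two-solitons were built by Nguyen \cite{N} for generalized KdV equations and by Eychenne and Valet \cite{EV} for the fractional modified KdV equation. All three papers add correction profiles to the solitary waves. The two long parts of \cite{LW} are the following, and both disappear here:
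\begin{enumerate}
\item the construction of profiles canceling the interaction up to $O(t^{-9/4})$;
\item a monotonicity formula for a weighted nonlocal energy.
\end{enumerate}
\end{remark}

\begin{remark}
Several ideas are borrowed.
\begin{enumerate}
\item Momenta with a localized quadratic correction, and positions measured against a primitive of $\partial_cQ_c$, come from Jendrej's analysis of gKdV two-solitons \cite{J}. See also \cite{RS}, and \cite{JL} for clusters of kinks.
\item Terms linear in the error are added to the energy in \cite{MN,EV}.
\item The backward construction follows Martel \cite{Ma}, and the shooting argument follows C\^ote, Martel and Merle \cite{CMM}.
\item The variational choice of the $\alpha_i$, the linearization of the ODE system and the final compactness step are as in \cite{LW}.
\end{enumerate}
The new step is Proposition \ref{mono}, which makes the uncorrected ansatz sufficient. No lemma of \cite{LW} is used.
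\end{remark}

\begin{remark}\label{RC}
The argument of \cite{LW} also needs (C1) and (C2), including the regularity (to differentiate localized functionals) and the weak continuity (in the last limit). The published well-posedness results known to us concern polynomial nonlinearities; see \cite{V} for odd $p\geq5$. For other $p$ we assume (C1) and (C2), as \cite{LW} does. Appendix \ref{ApB} shows that they are needed only for strong continuity in time. Without them, the proof still gives for every $p$ a weakly continuous solution satisfying \eqref{main}.
\end{remark}

\subsection{Notations}
We write $(\cdot,\cdot)$ for the $L^2$ product, $\|\cdot\|_q$ for the $L^q$ norm, and $\langle y\rangle=\sqrt{1+y^2}$. We set
$$A=1+|D|,\qquad \|v\|^2=(Av,v),\qquad \cL=A-pQ^{p-1},$$
$$\Lambda Q=\frac{Q}{p-1}+yQ',\qquad \lambda=(Q,\Lambda Q)=\frac{3-p}{2(p-1)}\int Q^2\neq0.$$
Thus $\|\cdot\|$ is the $\h$ norm, and it controls $\|\cdot\|_q$ for $2\leq q<\infty$. A dot denotes $\partial_t$. A prime on a function of $(t,y)$ denotes $\partial_y$.

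A \emph{cut-off} is a smooth function $\varphi$ whose derivative has compact support. We put $\tilde\varphi(t,y)=\varphi(y/\sqrt t)$. Multiplication by $\tilde\varphi$ is bounded on $\h$, uniformly for $t\geq1$. The symbols $O$, $o$ and $\lesssim$ refer to $t\to+\infty$ and are uniform over the solutions considered.

\subsection{Outline of the proof}
\subsubsection{Formulation of the system}
In the moving frame we write the solution as $R+\e$, where $R$ is a sum of solitary waves with \emph{prescribed} speeds. We only ask that $\|\e\|\leq t^{-7/8}$. This is too weak to determine the velocities of the centers up to an integrable error. However, corrected positions and momenta satisfy Newton's equations with enough accuracy to produce $\beta_i$ and $\gamma_i$.

\subsubsection{Control of the error}
We add to the conserved energy a linear combination of the corrections and momenta just mentioned. The resulting functional $W$ behaves like $\|\e\|^2$. Its derivative reduces to one flux term, located between the solitons and bounded below by $-\frac3{2t}W$ up to small errors. Since $\frac32<\frac74$, this loss is compatible with the bound $\|\e\|^2\leq t^{-7/4}$.

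\subsubsection{Existence of the multi-soliton}
One application of Brouwer's theorem, for both ranges of $p$, gives uniform backward estimates. A compactness argument concludes.

\section{Properties of the ground state}
\subsection{Spectral properties of the linearized operator}
We quote the following from Frank and Lenzmann \cite{FL}.

\begin{proposition}\label{FL}
The ground state belongs to $H^2$ and satisfies $|Q|+|yQ'|\lesssim\langle y\rangle^{-2}$. The operator $\cL$ has essential spectrum $[1,+\infty)$ and kernel $\R Q'$. It has exactly one negative eigenvalue, which is simple and has an even eigenfunction.
\end{proposition}

Differentiating the equation of $Q_c$ gives $\cL\Lambda Q=-Q$. Since $v\in L^2$ and $\cL v\in H^1$ imply $v\in H^2$, both $Q'$ and $\Lambda Q$ are in $H^2$. The next lemma is proved in Appendix \ref{ApA}.

\begin{lemma}\label{tail}
Let $\kappa=\frac1\pi\int Q^p$. As $|y|\to\infty$,
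$$Q(y)=\kappa y^{-2}+O(y^{-4}),\qquad Q'(y)=-2\kappa y^{-3}+O(|y|^{-5}).$$
\end{lemma}

The following proposition is known: see \cite{Li,KS} for the eigenfunctions and \cite{J} for the coercivity argument. We include a proof.

\begin{proposition}\label{spec}
If $p>3$, there exist $e_0>0$ and nonzero $Z^\pm\in H^2$ with
$$\cL(Z^\pm)'=\mp e_0Z^\pm,\qquad (Z^\pm,Q')=0.$$
If $p<3$, set $Z^\pm=0$. In both cases there are $c,C>0$ such that, for $v\in\h$,
\begin{equation}\label{coer}
(\cL v,v)\geq c\|v\|^2-C\big[(v,Q')^2+(v,Q)^2+(v,Z^+)^2+(v,Z^-)^2\big].
\end{equation}
\end{proposition}

\begin{proof}
Let $p>3$, so that $\lambda<0$. Let $X$ be the space of odd $h\in H^{3/2}$ with $h\perp Q'$. On odd functions orthogonal to $Q'$ the operator $\cL$ is coercive. Hence $(\cL^{-1}h,h)$ is equivalent to $\|h\|_{H^{-1/2}}^2$ on $X$. We minimize $(\cL h',h')$ over $h\in X$ with $(\cL^{-1}h,h)=1$.

The function $v=\Lambda Q-\lambda\|Q\|_2^{-2}Q$ is even and orthogonal to $Q$, and
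$$(\cL v,v)=\lambda-(p-1)\lambda^2\|Q\|_2^{-4}\int Q^{p+1}<0.$$
The set $\{h':h\in X\}$ is dense among even $\h$ functions orthogonal to $Q$, so the infimum is negative. By interpolation,
$$(\cL h',h')\geq c\|h\|_{H^{3/2}}^2-C\|h\|_{H^{-1/2}}^2.$$
The infimum is therefore a finite number $-e_0^2$, and minimizing sequences are bounded in $H^{3/2}$. A weak limit $h$ satisfies $(\cL h',h')\leq-e_0^2$ and $(\cL^{-1}h,h)\leq1$. By homogeneity it is a minimizer.

With $k=\cL h'$, the Euler--Lagrange equation reads $k'-e_0^2\cL^{-1}h\in\R Q'$. Thus $k,h\in H^2$ and $\cL k'=e_0^2h$. Since $k$ is even and $h$ is odd, $Z^\pm=k\mp e_0h$ have the required properties.

Now let $e=\Lambda Q$ if $p<3$, and $e=h'$ if $p>3$. Then $(\cL e,e)<0$, and $\cL e$ equals $-Q$ or $\frac12(Z^++Z^-)$. Let $v\neq0$ be orthogonal to $\cL e$ and $Q'$. If $(\cL v,v)\leq0$, then $\cL\leq0$ on the three-dimensional span of $e,Q',v$, contrary to Proposition \ref{FL}. So $\cL$ is positive on $\{\cL e,Q'\}^\perp$. As $\int Q^{p-1}v^2$ is weakly continuous on $\h$, it is coercive there, and \eqref{coer} follows.
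\end{proof}

\subsection{Localization}
We need two elementary commutator bounds, of the kind used in \cite{KM,MP}.

\begin{lemma}\label{comm}
Let $\varphi$ be a cut-off, $\ell\geq1$ and $\phi=\varphi(\cdot/\ell)$. For $v\in H^1$,
\begin{gather}
\|A(\phi v)-\phi Av\|_2\lesssim\ell^{-1}\|v\|_2,\label{c1}\\
(Av',\phi v)=-(Av,\phi'v)+\frac12\int\phi'v^2+O(\ell^{-2}\|v\|_2^2).\label{c2}
\end{gather}
In particular $|(Av',\phi v)|\lesssim\ell^{-1}\|v\|^2$.
\end{lemma}

\begin{proof}
We have $\|\widehat{\phi'}\|_1\lesssim\ell^{-1}$ and $\|\widehat{\phi''}\|_1\lesssim\ell^{-2}$. Truncating $\phi$ smoothly far away changes these norms arbitrarily little, so we may assume $\phi\in C_c^\infty$.

Up to a constant, the Fourier kernel of the commutator is $(|r|-|s|)\hat\phi(r-s)$. It is bounded by $|\widehat{\phi'}(r-s)|$. The symmetrized kernel of $(|D|v',\phi v)+(|D|v,\phi'v)$ is a multiple of
$$\big[(r-s)(|r|+|s|)-r|r|+s|s|\big]\hat\phi(r-s)=(r|s|-s|r|)\hat\phi(r-s).$$
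It vanishes for $rs\geq0$ and is otherwise bounded by $|\widehat{\phi''}(r-s)|$. Young's inequality and $(v',\phi v)=-\frac12\int\phi'v^2$ finish the proof.
\end{proof}

\section{Modulation argument}\label{S3}
The function $w(t,y)=u(t,y+t)$ solves
\begin{equation}\label{w}
\dot w=(Aw-f(w))'
\end{equation}
and conserves $H(w)=E(w)+M(w)$.

\subsection{Strongly interacting multi-bubble}
For $x_1>\dots>x_n$, let $x_{ij}=x_i-x_j$ and
$$V(x)=\frac12\sum_{i<j}\frac{a_{ij}}{x_{ij}^2},\qquad a_{ij}=-\frac{2\kappa\sigma_i\sigma_j}{\lambda}\int Q^p.$$

\begin{lemma}\label{alpha}
There exist $\alpha_1>\dots>\alpha_n$ such that $\nabla V(\alpha)=-\alpha/4$.
\end{lemma}

\begin{proof}
For some $a>0$ we have $a_{ij}=a$ if $p>3$, and $a_{ij}=(-1)^{j-i-1}a$ if $p<3$. Let $d_i=x_i-x_{i+1}$ and $d_n=\infty$. In both cases
$$\sum_{j>i}a_{ij}x_{ij}^{-2}\geq a\max\big(0,\,d_i^{-2}-d_{i+1}^{-2}\big).$$
Summing over $i$ gives $V\geq\frac a2d_k^{-2}$ for every $k$. Hence $V(x)+|x|^2/8$ attains its minimum in the open set $\{x_1>\dots>x_n\}$.
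\end{proof}

Fix such an $\alpha$, and let $\cM$ be the Hessian of $V$ at $\alpha$. We prescribe
$$\mu_i(t)=\frac{\alpha_i}{2\sqrt t},\qquad c_i=1+\mu_i,\qquad\text{so that}\quad\dot\mu=\nabla V(\alpha\sqrt t).$$
For centers $x=\alpha\sqrt t+\xi$, define
$$R_i=\sigma_iQ_{c_i}(\cdot-x_i),\qquad \Lambda_i=\sigma_i\,\partial_cQ_c\big|_{c=c_i}(\cdot-x_i),$$
$$R=\sum_iR_i,\qquad S=\sum_i\mu_iR_i,\qquad G=f(R)-\sum_if(R_i).$$
Then $|R_i|+|\Lambda_i|\lesssim\langle y-x_i\rangle^{-2}$ and $|R_i'|\lesssim\langle y-x_i\rangle^{-3}$. Moreover,
\begin{equation}\label{id}
\begin{gathered}
(A+\mu_i)R_i=f(R_i),\qquad AR-f(R)=-S-G,\\
(A+\mu_i-f'(R_i))\Lambda_i=-R_i,\qquad (R_i,\Lambda_i)=\lambda c_i^{\frac2{p-1}-2}.
\end{gathered}
\end{equation}

\begin{lemma}\label{inter}
Assume $|\xi|\lesssim\log t$. Then, for $q=1,2$ and $i\neq j$,
\begin{equation}\label{small}
\|G\|_q+\|R_j\Lambda_i\|_q\lesssim t^{-1},\qquad |(R_j',R_i)|\lesssim t^{-3/2}.
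\end{equation}
There are $\mathbf g,\mathbf h\in\R^n$, depending only on $p$ and $n$, such that
\begin{align}
(G,\Lambda_i)&=\lambda\mathbf g_it^{-1}+O(t^{-3/2}\log t),\label{GL}\\
(G,R_i')&=\dot\mu_i(R_i,\Lambda_i)+\lambda t^{-2}(\cM\xi+\mathbf h)_i+O(t^{-5/2}\log^2t).\label{GR}
\end{align}
\end{lemma}

\begin{proof}
Let $I_i$ be the interval of points whose nearest center is $x_i$. Outside $I_i$ and at its endpoints, $|R_i|+|\Lambda_i|\lesssim t^{-1}$ and $|R_i'|\lesssim t^{-3/2}$. Put $\rho=R-R_i$. On $I_i$ we have $|\rho|\lesssim t^{-1}$ and $|\rho'|\lesssim t^{-3/2}$, and therefore
$$|G|+|f(R)-f(R_i)|\lesssim t^{-1}\sum_j|R_j|^{p-1},\qquad G=f'(R_i)\rho+O(t^{-2}).$$
These bounds give \eqref{small}. For its last estimate, integrate by parts on $I_j$.

On $I_i$, write $\rho=\rho(x_i)+O(t^{-3/2}|y-x_i|)$. Since $|f'(R_i)\Lambda_i|\lesssim\langle y-x_i\rangle^{-4}$,
$$(G,\Lambda_i)=\rho(x_i)\int f'(R_i)\Lambda_i+O(t^{-3/2}).$$
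From $\int Q_c^p=c^{\frac1{p-1}}\int Q^p$, the integral equals $\frac{\sigma_i}{p-1}\int Q^p+O(t^{-1/2})$. Lemma \ref{tail} gives
$$\rho(x_i)=\frac\kappa t\sum_{j\neq i}\frac{\sigma_j}{(\alpha_i-\alpha_j)^2}+O(t^{-3/2}\log t).$$
This proves \eqref{GL}.

In $(G,R_i')$, the complement of $I_i$ contributes $O(t^{-5/2})$. So does $\int_{I_i}f(R_j)R_i'$ for $j\neq i$, after an integration by parts. Next, $f(R)R'-f(R_i)R_i'$ is an exact derivative, whose integral over $I_i$ is $O(t^{-p-1})$. Hence
$$(G,R_i')=-\int_{I_i}f(R)\rho'+O(t^{-5/2})=-\int_{I_i}f(R_i)\rho'+O(t^{-5/2}).$$
By Lemma \ref{tail}, on $I_i$ and for $j\neq i$,
$$R_j'=-2\kappa\sigma_jc_j^{\frac1{p-1}-2}\big(x_{ij}^{-3}-3x_{ij}^{-4}(y-x_i)\big)+O\big(t^{-5/2}\langle y-x_i\rangle^2\big).$$
The function $f(R_i)$ is even about $x_i$ and is $O(\langle y-x_i\rangle^{-4})$. Thus
$$(G,R_i')=-\lambda\sum_{j\neq i}a_{ij}\,c_i^{\frac1{p-1}}c_j^{\frac1{p-1}-2}x_{ij}^{-3}+O(t^{-5/2}).$$
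Expand this at $c=1$, $x=\alpha\sqrt t$. The leading term is $\lambda\partial_iV(\alpha\sqrt t)=\lambda\dot\mu_i$. The term linear in $\xi$ is $\lambda t^{-2}(\cM\xi)_i$. The terms linear in $\mu$, here and in $\dot\mu_i(R_i,\Lambda_i)$, are constant multiples of $t^{-2}$; they define $\mathbf h$.
\end{proof}

\subsection{Geometrical decomposition}
In the rest of this section, $w$ is an $H^1$ solution of \eqref{w} on an interval of large times, and
\begin{equation}\label{dec}
w=R+\e,\qquad(\e,R_i')=0,\qquad\|\e\|\leq t^{-7/8},\qquad|\xi|\lesssim\log t.
\end{equation}
The Jacobian matrix of the orthogonality conditions with respect to $x$ is $\|Q'\|_2^2\,\mathrm{Id}+o(1)$. By the implicit function theorem, the centers extend as $C^1$ functions to a neighborhood of any time at which \eqref{dec} holds, and they depend continuously on $w$.

Set $b=\dot\xi=\dot x-\mu$, $N=f(w)-f(R)$, and
$$\Psi_j=\dot R_j+\mu_jR_j'=-b_jR_j'+\dot\mu_j\Lambda_j,\qquad \Psi=\sum_j\Psi_j=\dot R+S'.$$
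By \eqref{id},
\begin{equation}\label{eps}
\dot\e=(A\e-N-G)'-\Psi.
\end{equation}
Since $p>2$, we have $\|N\|_1\lesssim\|\e\|$ and $\|N-f'(R)\e\|_1\lesssim\|\e\|^2$. So for a test function $\psi(t)\in H^2$,
\begin{equation}\label{test}
\frac d{dt}(\e,\psi)=-\big(\e,(A-f'(R))\psi'\big)+(G,\psi')-(\Psi,\psi)+(\e,\dot\psi)+O\big(\|\e\|^2\|\psi'\|_\infty\big).
\end{equation}

\subsection{Modulation estimates}
Let $Z_i^\pm=Z^\pm(\cdot-x_i)$ and $a_i^\pm=(\e,Z_i^\pm)$. To correct the positions we use a primitive of $\Lambda_i$ that decays beyond the distance $t$:
$$\zeta_i(t,y)=\int_{x_i+(y-x_i)/t}^{y}\Lambda_i(t,s)\,ds,\qquad z_i=(\e,\zeta_i).$$
We have $|\zeta_i|\lesssim\langle(y-x_i)/t\rangle^{-1}$, so $\|\zeta_i\|_2\lesssim t^{1/2}$ and
\begin{equation}\label{z}
|z_i|\lesssim t^{1/2}\|\e\|\leq t^{-3/8}.
\end{equation}

\begin{proposition}\label{mod}
Under \eqref{dec}, we have $|b|\lesssim t^{-7/8}$ and
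\begin{align}
\dot a_i^\pm&=\pm e_0a_i^\pm+o(t^{-7/8})\qquad(\text{if }p>3),\label{da}\\
\dot z_i&=-\lambda b_i+(\e,R_i)+(G,\Lambda_i)+O(t^{-11/8}).\label{dz}
\end{align}
\end{proposition}

\begin{proof}
Taking $\psi=R_i'$ in \eqref{test} gives $\|Q'\|_2^2\,b_i+o(|b|)=O(t^{-7/8})$. This bounds $b$, and shows that $|\dot x|\lesssim t^{-1/2}$.

For $\psi=Z_i^\pm$, dominated convergence gives $(A-f'(R))\psi'=\mp e_0\psi+o(1)$ in $L^2$. Also $(R_j',\psi)=o(1)$ for all $j$, because $(Q',Z^\pm)=0$. This yields \eqref{da}.

Now take $\psi=\zeta_i$. The difference $\zeta_i'-\Lambda_i=-t^{-1}\Lambda_i(x_i+(y-x_i)/t)$ is $O(t^{-1/2})$ in $H^1$ and $O(t^{-1})$ in $L^\infty$. By \eqref{id} and \eqref{small},
\begin{gather*}
\|(A-f'(R))\zeta_i'+R_i\|_2\lesssim t^{-1/2},\qquad (G,\zeta_i')=(G,\Lambda_i)+O(t^{-2}),\\
(\Psi,\zeta_i)=\sum_jb_j(R_j,\zeta_i')+O(t^{-3/2})=\lambda b_i+O(t^{-11/8}).
\end{gather*}
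Finally, $\zeta_i=\sigma_ic_i^{\frac1{p-1}-2}\int_{s/t}^s\Lambda Q$ with $s=c_i(y-x_i)$. Differentiating in $x_i$, $c_i$ and $t$, and using $y\Lambda Q\in L^2$, we find
$$\|\dot\zeta_i\|_2\lesssim|\dot x_i|+t^{1/2}|\dot\mu_i|+t^{-1/2}\lesssim t^{-1/2}.$$
Estimate \eqref{dz} follows.
\end{proof}

Call a cut-off $\varphi$ \emph{admissible} if it is constant near each $\alpha_j$. For such $\varphi$, define
$$R_\varphi=\sum_j\varphi(\alpha_j)R_j,\qquad P_\varphi=(\e,R_\varphi)+\frac12\int\tilde\varphi\,\e^2.$$

\begin{proposition}\label{mom}
Under \eqref{dec},
\begin{equation}\label{dP}
\dot P_\varphi=(G,R_\varphi')-(\Psi,R_\varphi)+(A\e',\tilde\varphi\e)+O(t^{-19/8}).
\end{equation}
\end{proposition}

\begin{proof}
Let $U_j=f(R_j)'-\Psi_j$. Then $\dot R_j=AR_j'-U_j$ and $\dot\e=(A\e-f(w))'+\sum_jU_j$. Since $A\partial_y$ is antisymmetric,
\begin{align*}
\dot P_\varphi={}&(A\e',\tilde\varphi\e)+\big(f(w),(R_\varphi+\tilde\varphi\e)'\big)+\sum_j(U_j,R_\varphi)\\
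&+\sum_j\big((\tilde\varphi-\varphi(\alpha_j))U_j,\e\big)+\frac12\int\e^2\,\partial_t\tilde\varphi.
\end{align*}
On the support of $\tilde\varphi-\varphi(\alpha_j)$ we have $|y-x_j|\gtrsim\sqrt t$, and the $L^2$ norm of $U_j$ there is $O(t^{-2})$. Also $|\partial_t\tilde\varphi|\lesssim t^{-1}$. So the second line is $O(t^{-11/4})$.

Put $r=R_\varphi-\tilde\varphi R=\sum_j(\varphi(\alpha_j)-\tilde\varphi)R_j$. Then $R_\varphi+\tilde\varphi\e=\tilde\varphi w+r$ and $\|r'\|_\infty\lesssim t^{-3/2}$. Apply the identity
\begin{equation}\label{ibp}
\big(f(v),(\phi v)'\big)=\frac p{p+1}\int\phi'|v|^{p+1}
\end{equation}
with $\phi=\tilde\varphi$, to $v=w$ and to $v=R$. This gives
$$\big(f(w),(R_\varphi+\tilde\varphi\e)'\big)=(f(R),R_\varphi')+(N,r')+\frac p{p+1}\int(\partial_y\tilde\varphi)\big(|w|^{p+1}-|R|^{p+1}\big).$$
Here $|(N,r')|\lesssim t^{-3/2}\|\e\|\leq t^{-19/8}$. The last integral is $O(t^{-p-1}+t^{-1/2}\|\e\|^{p+1})=O(t^{-3})$. To conclude, note that
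$$(f(R),R_\varphi')+\sum_j(U_j,R_\varphi)=(G,R_\varphi')-(\Psi,R_\varphi).\qedhere$$
\end{proof}

\section{Existence of strongly interacting multi-solitary waves}
As $\cM$ is symmetric, there are unique $\beta\in\ker\cM$ and $\gamma\perp\ker\cM$ with
\begin{equation}\label{bg}
\beta+\cM\gamma=\mathbf g-\mathbf h.
\end{equation}
These are the constants of Theorem \ref{MT}. Let
$$\cU(t)=\sum_i\sigma_iQ(\cdot-\alpha_i\sqrt t-\beta_i\log t-\gamma_i).$$

\subsection{Uniform backward estimate}
\begin{proposition}\label{back}
Let $0<\delta<\frac14$. There exist $t_0,C>0$ such that, for every $T>t_0$, some solution $w\in\mathcal C([t_0,T],H^1)$ of \eqref{w} satisfies $\|w(t)-\cU(t)\|\leq Ct^{-\delta}$ on $[t_0,T]$.
\end{proposition}

\subsubsection{Linearization of the ODE system}
Choose admissible cut-offs with $\varphi_i(\alpha_j)=\delta_{ij}$. The corrected positions and momenta are
$$q_i=\xi_i+z_i/\lambda,\qquad m_i=P_{\varphi_i}/\lambda.$$
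Assume \eqref{dec}. Then $(\e,R_i)=\lambda m_i+O(t^{-7/4})$, and \eqref{dz}, \eqref{GL} give
$$\dot q=m+\mathbf g\,t^{-1}+O(t^{-11/8}).$$
In \eqref{dP} with $\varphi=\varphi_i$, the term $(A\e',\tilde\varphi_i\e)$ is $O(t^{-9/4})$ by Lemma \ref{comm}. By \eqref{small}, $(\Psi,R_i)=\dot\mu_i(R_i,\Lambda_i)+O(t^{-19/8})$. With \eqref{GR} and \eqref{z} we obtain
$$\dot m=t^{-2}(\cM q+\mathbf h)+O(t^{-9/4}).$$
By \eqref{bg} and $\cM\beta=0$, the vector $Y=t^\delta(q-\beta\log t-\gamma,\ tm+\mathbf g-\beta)\in\R^{2n}$ satisfies
\begin{equation}\label{dY}
t\dot Y=BY+o(1),\qquad B=\delta\,\mathrm{Id}+\begin{pmatrix}0&\mathrm{Id}\\ \cM&\mathrm{Id}\end{pmatrix}.
\end{equation}
Increasing $\delta$ slightly if necessary, we assume that $B$ has no eigenvalue on the imaginary axis. Then $\R^{2n}=E_+\oplus E_-$, where each $E_\pm$ is invariant under $B$ and carries a scalar product for which $\pm\langle BY,Y\rangle\geq c|Y|^2$. Write $Y=Y_++Y_-$ accordingly.

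\subsubsection{A bootstrap argument}
Let $\eta\in(0,1)$. We will fix $\eta$ small and then take $t_0$ large. The constants below do not depend on $\eta$ or $T$. Define
$$\cX_\pm=\big(Y_\pm,\ \eta^{-1}t^{7/8}a^\pm\big),\qquad|\cX_\pm|=\max\big(|Y_\pm|,\ \eta^{-1}t^{7/8}|a^\pm|\big).$$
The second component is omitted if $p<3$. The bootstrap assumptions are
\begin{equation}\label{boot}
\|\e\|\leq t^{-7/8},\qquad|\cX_+|\leq1,\qquad|\cX_-|\leq1.
\end{equation}
Together with \eqref{z}, they imply
\begin{equation}\label{cons}
|\xi-\beta\log t-\gamma|\lesssim t^{-\delta},\qquad|(\e,R_i)|\lesssim t^{-1},\qquad|a^\pm|\leq\eta t^{-7/8}.
\end{equation}
In particular \eqref{dec} holds and $\|w-\cU\|\lesssim t^{-\delta}$.

\subsubsection{A monotonicity formula from the energy conservation law}
Let $\theta\in C_c^\infty$ vanish near each $\alpha_j$ and satisfy $\theta<1$. Set
$$\cF_\theta=\big(A\e,(1-\tilde\theta)\e\big)-\int f'(R)\e^2.$$

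\begin{lemma}\label{loc}
Under \eqref{boot}, $\cF_\theta\geq c\|\e\|^2-C\eta^2t^{-7/4}$, where $c,C>0$ depend on $\theta$.
\end{lemma}

\begin{proof}
Take cut-offs $\chi_1,\dots,\chi_n$ with $\sum_i\chi_i^2=1-\theta$ and $\chi_i=\delta_{ij}$ near $\alpha_j$. Let $\e_i=(\tilde\chi_i\e)(\cdot+x_i)$. The function $f'(R)-\sum_i\tilde\chi_i^2\,pQ^{p-1}(\cdot-x_i)$ tends to zero uniformly. So \eqref{c1} gives
$$\cF_\theta=\sum_i(\cL\e_i,\e_i)+o(\|\e\|^2).$$
For fixed $\psi\in L^2$ we have $(\e_i,\psi)=(\e,\psi(\cdot-x_i))+o(\|\e\|)$. By the orthogonality conditions and \eqref{cons}, the products of $\e_i$ with $Q'$, $Q$ and $Z^\pm$ are $O(\eta t^{-7/8})$. Finally $\|\e\|\lesssim\sum_i\|\e_i\|$, because $\e=\sum_i(1-\tilde\theta)^{-1}\tilde\chi_i^2\e$. Now apply \eqref{coer}.
\end{proof}

Choose an admissible cut-off $\varphi$ such that
$$\varphi(\alpha_j)=\alpha_j\quad(1\leq j\leq n),\qquad 0\leq\varphi'<\tfrac32.$$
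This is possible since the mean slope required between consecutive $\alpha_j$ is $1$. Note that $R_\varphi=2\sqrt t\,S$. Define
$$W=H(w)-H(R)+\frac{P_\varphi}{2\sqrt t}-\sum_i\dot\mu_iz_i.$$

\begin{proposition}\label{mono}
Under \eqref{boot},
\begin{equation}\label{W}
W=\tfrac12\cF_0+o(t^{-7/4}),\qquad\frac d{dt}\big(t^{3/2}W\big)\geq-C\eta^2t^{-5/4}.
\end{equation}
\end{proposition}

\begin{proof}
Taylor's formula and \eqref{id} give
$$H(w)-H(R)=-(S+G,\e)+\tfrac12\cF_0+O(\|\e\|^3).$$
Also $P_\varphi/(2\sqrt t)=(S,\e)+O(t^{-9/4})$, while $(G,\e)$ and $\dot\mu_iz_i$ are $O(t^{-15/8})$. This proves the first claim.

The quantity $H(w)$ is constant. By \eqref{id}, \eqref{dP} and \eqref{z}, the other terms of $W$ satisfy
\begin{align*}
-\frac d{dt}H(R)&=(S+G,\Psi-S')=(S,\Psi)+(G,\Psi)-(G,S'),\\
\frac d{dt}\frac{P_\varphi}{2\sqrt t}&=(G,S')-(\Psi,S)+\frac{(A\e',\tilde\varphi\e)}{2\sqrt t}+\sum_i\dot\mu_i(\e,R_i)+O(t^{-23/8}),\\
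-\frac d{dt}\sum_i\dot\mu_iz_i&=-\sum_i\dot\mu_i\dot z_i+O(t^{-23/8}).
\end{align*}
The terms containing $S$ cancel. By \eqref{GR}, $(G,R_i')=\lambda\dot\mu_i+O(t^{-2}\log t)$, so
$$(G,\Psi)=\sum_i\dot\mu_i\big[-\lambda b_i+(G,\Lambda_i)\big]+O(t^{-23/8}\log t).$$
By \eqref{dz}, the terms containing $\dot\mu_i$ then cancel up to $O(t^{-23/8})$. We are left with
$$\dot W=\frac{(A\e',\tilde\varphi\e)}{2\sqrt t}+o(t^{-11/4}).$$
Let $\theta=\frac23\varphi'$, so that $0\leq\theta<1$ and $\partial_y\tilde\varphi=\frac32t^{-1/2}\tilde\theta$. By \eqref{c2},
$$t\dot W\geq-\tfrac34(A\e,\tilde\theta\e)+o(t^{-7/4}).$$
Adding $\frac32W$ and using Lemma \ref{loc}, we get
$$\tfrac32W+t\dot W\geq\tfrac34\cF_\theta+o(t^{-7/4})\geq-C\eta^2t^{-7/4}.\qedhere$$
\end{proof}

Suppose that \eqref{boot} holds on $[t,T]$ and that $\|\e(T)\|\lesssim\eta T^{-7/8}$. Integrating \eqref{W} gives $t^{3/2}W(t)\lesssim\eta^2t^{-1/4}$. Lemma \ref{loc} with $\theta=0$ then gives $\|\e(t)\|^2\lesssim\eta^2t^{-7/4}$. We fix $\eta$ so small that this implies
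\begin{equation}\label{imp}
\|\e(t)\|\leq\tfrac12t^{-7/8}.
\end{equation}

\subsubsection{A topological argument}
\begin{proof}[Proof of Proposition \ref{back}]
Let $\mathbb B$ be the closed ball of radius $2$ in the space where $\cX_-$ takes its values. For $v\in\mathbb B$, let $q^0,m^0,a^{0,\pm}$ be the values of the parameters that correspond to $\cX_+=0$ and $\cX_-=v$ at time $T$. Set $w(T)=R+\e$, where $\xi(T)=q^0$ and $\e$ is the linear combination of the $R_i$, $R_i'$, $Z_i^\pm$ determined by
$$(\e,R_i')=0,\qquad(\e,R_i)=\lambda m_i^0,\qquad(\e,Z_i^\pm)=a_i^{0,\pm}.$$
The $Z_i^\pm$ are omitted if $p<3$. The Gram matrix of this system is uniformly invertible. Indeed $Q,Z^+,Z^-$ are eigenfunctions of $\cL\partial_y$ with distinct eigenvalues, and they are orthogonal to $Q'$.

Thus $w(T)\in H^1$ depends continuously on $v$, and $\|\e(T)\|\lesssim\eta T^{-7/8}$. Since $q-q^0=O(T^{-3/8})$ and $m-m^0=O(T^{-7/4})$ at time $T$,
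\begin{equation}\label{final}
\cX_+(T)=o(1),\qquad\cX_-(T)=v+o(1).
\end{equation}

If $|\cX_-(T)|>1$, put $T_*(v)=T$. Otherwise let $[T_*(v),T]$ be the largest subinterval of $[t_0,T]$ on which the solution and its decomposition exist and satisfy \eqref{boot}. It suffices to find $v$ with $T_*(v)=t_0$. Suppose there is none.

On $[T_*,T]$, estimate \eqref{imp} holds. By \eqref{dY} and \eqref{da}, whenever one of the two components of $\cX_\pm$ has norm $1$, the time derivative of that norm is nonzero and has the sign $\pm$. Hence $|\cX_+|<1$ on $[T_*,T]$, and $|\cX_-|<1$ on $(T_*,T]$. By (C1), the solution and its decomposition extend slightly below $T_*$. Therefore $|\cX_-(T_*)|\geq1$, and $|\cX_-|>1$ just before $T_*$.

It follows that $T_*$ is continuous on $\mathbb B$, and so is the nonvanishing map $\Gamma(v)=\cX_-(T_*(v))$. For $|v|=2$, \eqref{final} gives $T_*=T$ and $|\Gamma(v)-v|<1$. By Brouwer's theorem, $-2\Gamma/|\Gamma|$ has a fixed point $v$. Then $|v|=2$ and $\Gamma(v)$ is a negative multiple of $v$, which is a contradiction.
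\end{proof}

\subsection{Construction of multi-soliton solutions}
\begin{proof}[Proof of Theorem \ref{MT}]
Let $w_k$ be given by Proposition \ref{back} with $T=k$. These solutions are uniformly bounded in $\h$. Let $0\leq\chi\leq1$ be a cut-off equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$, and put $\chi_\ell=\chi(\cdot/\ell)$. By Lemma \ref{comm} and \eqref{ibp}, $|\frac d{dt}\int\chi_\ell w_k^2|\lesssim\ell^{-1}$. So for $t_0\leq t_1\leq k$,
$$\int\chi_\ell\,w_k(t_0)^2\lesssim\int\chi_\ell\,\cU(t_1)^2+t_1^{-2\delta}+\frac{t_1}\ell.$$
Taking $t_1$ large and then $\ell$ large shows that $\{w_k(t_0)\}$ is tight in $L^2$. By Rellich's theorem, a subsequence converges in $L^2$ to some $w_0\in\h$.

By (C2), the solution $w$ with $w(t_0)=w_0$ belongs to $\mathcal C([t_0,+\infty),\h)$, and $w_k(t)\rightharpoonup w(t)$ along the subsequence. Hence $\|w(t)-\cU(t)\|\leq Ct^{-\delta}$, which is \eqref{main}.
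\end{proof}

\appendix
\section{Proof of Lemma \ref{tail}}\label{ApA}
As in \cite{FLS,LW}, we start from $Q=K*Q^p$, where
$$K(y)=\frac1\pi\int_0^\infty\frac{se^{-s}}{s^2+y^2}\,ds$$
is the integrable kernel of $A^{-1}$. For $|y|\geq1$ we have $K'(y)=-\frac2\pi y^{-3}+O(|y|^{-5})$ and $K'''(y)=O(|y|^{-5})$.

Fix a large $y$. Write $Q^p=g_1+g_2$ with $g_1=Q^p\chi(\cdot/y)$, where $\chi$ is smooth, even, supported in $[-\frac12,\frac12]$, and equal to $1$ near $0$. Proposition \ref{FL} and $p>2$ give
$$\|g_2'\|_\infty\lesssim y^{-5},\qquad\|g_2\|_1\lesssim y^{-3},\qquad\int s^2Q^p(s)\,ds<\infty.$$
Since $g_1$ is even, Taylor's formula yields
$$Q'(y)=\int K'(y-s)g_1(s)\,ds+K*g_2'(y)=K'(y)\int Q^p+O(y^{-5}).$$
This is the expansion of $Q'$. The expansion of $Q$ follows by integration.\qed

\section{Removing the Cauchy theory}\label{ApB}
\begin{proposition}
Without (C1) and (C2), there is still a distributional solution of \eqref{CP} on $[t_0,+\infty)$ that is weakly continuous in $\h$ and satisfies \eqref{main}.
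\end{proposition}

\begin{proof}
Let $J$ be convolution with an even mollifier at scale $\nu$, and consider
$$\dot w=(Aw-Jf(Jw))'.$$
The nonlinear term is locally Lipschitz from $L^2$ to every $H^s$, and the mass is conserved. So this equation has a global continuous flow on $H^1$. It conserves $H_\nu(w)=\frac12\|w\|^2-\frac1{p+1}\int|Jw|^{p+1}$.

As $\nu\to0$, we have $Jw\to w$ in $L^q$ for $2\leq q<\infty$, $Jf(Jw)\to f(w)$ in $L^2$, and $H_\nu\to H$, all uniformly on bounded subsets of $\h$. For a cut-off $\phi$, \eqref{ibp} gives
$$\big(Jf(Jw),(\phi w)'\big)=\frac p{p+1}\int\phi'|Jw|^{p+1}+\big(f(Jw),([J,\phi]w)'\big).$$
The commutator $[J,\phi]$ has norm $O(1)$ from $L^2$ to $H^1$ and $O(\nu)$ from $H^1$ to $H^1$. By interpolation, the last term is $O(\nu^{1/2})$.

The proof of Proposition \ref{back} uses the nonlinear term of the equation only through pairings with derivatives of test functions, through \eqref{ibp}, and through the conservation of $H$. Replace $H(w)$ by $H_\nu(w)$ in $W$, and take $\nu=\nu(T)\leq1/T$ so small that all additional errors are below $T^{-4}$. Then Proposition \ref{back} holds for the regularized equation, with $t_0$ and $C$ independent of $T$.

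The resulting functions $w_k$ are bounded in $\h$, and $\dot w_k$ is bounded in $H^{-3/2}$. A subsequence converges weakly in $\h$ and strongly in $L^q_{\rm loc}$ for $q<\infty$, locally uniformly in time. The limit solves \eqref{w} and satisfies the same estimate.
\end{proof}

\end{document}
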